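\documentclass[preprint]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\,d\mathfrak{v}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dvg}{\mathrm{div}}

\begin{document}
\begin{frontmatter}

\title{Localized bodies in Kaluza-Klein models:\\ agreement with General Relativity without smearing and without tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider static bodies in Kaluza-Klein models with toroidal compactification. Weak-field analysis indicates that a body can pass the gravitational tests only if it has tension in the internal space and is smeared over that space. We prove that neither property is required by the full Einstein equations. For any number of extra dimensions, we construct smooth horizonless solutions whose matter obeys the dominant energy condition, occupies an arbitrarily small part of each internal circle, and has arbitrarily small internal equation of state parameters. Their PPN parameters are exactly $\beta=\gamma=1$. If the periods of the torus are equal, the far field is that of the uniform black brane to all orders in $1/r$. We also find the price of localization. Well below the density set by the compactification scale, a localized body can have $\gamma=1$ only if the sum of its principal pressures somewhere comes close to or exceeds its energy density. Our solutions show that this threshold is sharp.
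\end{abstract}

\begin{keyword} extra dimensions \sep Kaluza-Klein models \sep toroidal compactification \sep tension \sep smearing \sep gravitational tests \end{keyword}
\end{frontmatter}

\section{Introduction}

A theory with extra dimensions has to reproduce the observed gravitational field of a massive body. For a flat internal torus this is a severe requirement, because the volume of the torus is a massless field and mediates a fifth force \cite{EZ6}. In $D$ spatial dimensions a dust-like source has the parameterized post-Newtonian (PPN) parameter $\gamma=1/(D-2)$ \cite{EZ3}, whereas the Cassini measurement gives $|\gamma-1|\lesssim10^{-5}$ \cite{Bertotti}. The known remedy is tension in the internal space \cite{CD,EZ5}.

Chopovsky, Eingorn and Zhuk \cite{CEZ} built the many-body Lagrange function for sources with internal equation of state parameters $\omega_a$. They found that the tests force $\sum_a\omega_a$ to be very close to $-(D-3)/2$. They also found that such sources must be uniformly smeared over the torus, so that they carry no Kaluza-Klein (KK) modes. The smearing result was later extended to Ricci-flat and Einstein internal spaces \cite{CEZ2}. All these results concern weak fields and sources without pressure in the external space. Is the chain ``tests, hence tension, hence smearing'' a property of the theory itself?

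In this Letter we show that it is not, and we locate the point where it breaks. Theorem 1 gives exact solutions with $\beta=\gamma=1$ whose matter is confined to a small box in the torus and has almost no internal stress. Theorem 2 is a nonperturbative inequality for $\gamma$. It extends the exclusion of localized bodies to strong fields, up to a threshold on the pressure which the solutions of Theorem 1 attain.

Two ingredients are known. First, matter with a traceless four-dimensional energy-momentum tensor does not source a Jordan-Brans-Dicke scalar. Relatedly, the scalar charge of a very relativistic star can pass through zero \cite{HB}. Second, gravity can bind traceless matter into a static shell, as in Wheeler's geons \cite{Wheeler} and in the photon shells of Andr\'easson, Fajman and Thaller \cite{AFT}. The product of such a shell with a torus has $\gamma=1$ and no internal stress, but it is smeared. The new step is to remove the matter from almost all of the torus, while keeping exact vacuum outside the body, the energy condition inside it, and exactly zero volume charge. To our knowledge, no localized solution with $\gamma=1$ has been given before in these models.

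In Section 2 we describe the model and state the existence theorem. The solutions are constructed in Section 3. In Section 4 we compute their far field, which completes the proof, and derive the inequality for $\gamma$. Section 5 contains a summary.

\section{The model and the main statement}

Spacetime is $\mathbb R\times\mathbb R^3\times T^n$ with $n=D-3\ge1$ and coordinates $(t,x^\alpha,y^a)$. We put $r=|x|$. The period of $y^a$ is $\eps l_a$, where the $l_a$ are fixed and $\eps$ is small. Only ratios of lengths matter, so small $\eps$ means a body much larger than the torus. The signature is $(-,+,\dots,+)$, $c=1$, masses are measured as lengths, and the gravitational constant is absorbed in $T_{ik}$. The Einstein equation is $G_{ik}=T_{ik}$, or
\begin{equation}\label{E}
R_{ik}=S_{ik}(g,T)\equiv T_{ik}-\frac{1}{D-1}\,g_{ik}T^l_l\,,\qquad i,k=0,\dots,D .
\end{equation}
For a static metric, $\rho=-T^t_t$ is the energy density and $P$ is the sum of the $D$ principal pressures, so $T^l_l=P-\rho$. We integrate with $d\mathfrak v=\sqrt{-g}\,d^3x\,d^ny/\prod_a(\eps l_a)$.

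We call a smooth four-dimensional metric
\begin{equation}
g_0=-e^{2\nu_0}dt^2+e^{2\mu_0}dr^2+r^2d\Omega^2
\end{equation}
a \emph{seed} if it has the following properties. It is flat for $r\le r_1$, where $r_1>0$, and is the Schwarzschild metric of mass $M_0$ for $r\ge r_2$. For $r_1<r<r_2$ its density $\rho_0$, radial pressure $p_0$ and tangential pressure $q_0$ satisfy
\begin{equation}\label{seed}
\rho_0>0,\qquad p_0+2q_0=\rho_0,\qquad 0\le p_0\le\rho_0/2 .
\end{equation}
In terms of $z=1-e^{-2\mu_0}$, $Y=r^2p_0$, $Z=r^2\rho_0$ and $\zeta=r\nu_0'$, the Einstein equations for traceless matter read
\begin{equation}\label{TOV}
\zeta=\frac{z+Y}{2(1-z)},\qquad rz'=Z-z,\qquad rY'=Z-Y-(Z+Y)\zeta .
\end{equation}
In particular $|p_0'|\le C\rho_0$. We need infinitely differentiable shells, so we include a short construction.

\begin{lemma}
Seeds exist, with $2M_0/r_2$ arbitrarily close to $8/9$.
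\end{lemma}

\begin{proof}
Let $\Lambda$ be large and $\tau=\Lambda\ln(r/r_1)$. Put $Y=e^{-1/v}$ and $Z=\Lambda v^{-2}e^{-1/v}$ for $v>0$, and $Y=Z=0$ for $v\le0$. Then \eqref{TOV} follows from the smooth system
\[
\frac{dv}{d\tau}=1-\zeta-\frac{v^2}{\Lambda}(1+\zeta),\qquad \frac{dz}{d\tau}=\frac{Z-z}{\Lambda},\qquad v(0)=z(0)=0 .
\]
Consider first $1/\Lambda=0$, and let $b=\sqrt{1-z}$. The function $H=Y-(1-b)(3b-1)$ obeys $dH/d\tau=-(H/2b^2)\,dz/d\tau$. Hence $H=0$ and $dv/d\tau=3-2/b$. While $v>0$, the function $b$ decreases within $(1/3,1)$ and $Y\le1/3$, so $v<1$.

If $v$ stayed positive forever, $b$ and $v$ would have limits. Since $dz/d\tau=v^{-2}e^{-1/v}$ is integrable, we would have $v\to0$, hence $b\to1/3$ and $dv/d\tau\to-3$, which is absurd. So $v$ returns to zero at finite $\tau$, with $z=8/9$ and $dv/d\tau=-3$.

This crossing is transversal and therefore persists for large finite $\Lambda$. It defines $r_2$, and beyond it we continue with vacuum. The functions $Y$ and $Z$ vanish to infinite order at $r_1$ and $r_2$, and $p_0/\rho_0=v^2/\Lambda\le1/2$.
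\end{proof}

A seed has zero scalar curvature. Therefore $\bar g=g_0+\sum_a(dy^a)^2$ solves \eqref{E} with no internal stress. We write $d\mathfrak v_0$ and $\Box_0$ for its measure and wave operator. The symbol $O(R^{-\infty})$ denotes terms which, with all their derivatives, decay faster than any power of $R$.

\begin{theorem}
Fix a seed, the numbers $l_a$, and a fraction $0<\vartheta<1$. For every sufficiently small $\eps$ there is a smooth static metric $g$ on $\mathbb R\times\mathbb R^3\times T^n$, within $O(\eps^{1/2})$ of $\bar g$ in $C^1$, which solves \eqref{E} and has the following properties.
\begin{enumerate}
\item[(a)] $T_{ik}=0$ outside the region $r\le2r_2$, $|y^a|\le\vartheta\eps l_a/2$ $(a=1,\dots,n)$.
\item[(b)] $\rho\ge0$, and every principal pressure is at most $(\frac12+O(\eps^{1/2}))\rho$ in modulus, so the dominant energy condition holds. Moreover,
\[
P=(1+O(\eps^{1/2}))\rho,\qquad T^{\alpha a}=0,\qquad T^{ab}=O(\eps^{3/2})\rho .
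\]
\item[(c)] In a suitable radial coordinate $R$, up to $O(R^{-\infty})$,
\begin{align}\label{far}
g={}&-\Big(1-\frac{2M}{R}+O(R^{-3})\Big)dt^2+\Big(1+\frac{2M}{R}+O(R^{-2})\Big)dR^2+R^2d\Omega^2\nonumber\\
&+\sum_a\Big(1-\frac{2Q_a}{R}+O(R^{-2})\Big)(dy^a)^2 ,
\end{align}
where $M=M_0+O(\eps^{1/2})$, $Q_a=O(\eps^{1/2})$ and $\sum_aQ_a=0$. In particular, $\beta=\gamma=1$ exactly.
\item[(d)] If all $l_a$ are equal, and in particular if $D=4$, then $g$ is the product of the Schwarzschild metric of mass $M$ and the flat torus, up to $O(R^{-\infty})$.
\end{enumerate}
\end{theorem}

\section{Gravitational field of a localized body}

We look for $g=\bar g+w$. The tensor $w$ is independent of $t$, has no mixed time-space components, and is invariant under $O(3)$ and under each reflection $y^a\to-y^a$. If all $l_a$ are equal, we also impose invariance under permutations of the $y^a$. Every operation below preserves this class. Constants $C$, and those implied by $O(\cdot)$, do not depend on $\eps$.

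\medskip\noindent{\it Norms}\smallskip

Let $\av{f}$ be the average over the torus. We split $w$ into the zero mode $w^0=\av{w}$ and the KK part $w^\perp=w-w^0$. With $\sigma=(1+r^2)^{1/2}$, define for Cartesian components
\[
\|f\|_\delta=\Big(\int_{\mathbb R^3}\av{|\sigma^\delta f|^{2D}}\,\sigma^{-3}d^3x\Big)^{1/(2D)},\qquad
|w|_1=\sup\big(\sigma^{3/4}|w|+\sigma^{7/4}|\partial w|\big).
\]
Here $\partial$ includes the derivatives in $y$. The reflexive Banach spaces $\mathcal X$, $\mathcal Y$ and $\mathcal Y'\subset\mathcal Y$ have the norms
\[
\|w\|_{\mathcal X}=\sum_{j\le2}\|\partial^jw\|_{3/4+j},\qquad \|f\|_{\mathcal Y}=\|f\|_{11/4},\qquad\|f\|_{\mathcal Y'}=\|f\|_{7/2}.
\]
By H\"older's inequality, elements of $\mathcal Y'$ are integrable.

We always apply local estimates \cite{GT} to the periodic lift, on cubes of side comparable to $\sigma$ in $\mathbb R^3\times\mathbb R^n$. This makes their constants independent of $\eps$. Morrey's inequality bounds $|w|_1$ by $C\|w\|_{\mathcal X}$, and the local $C^{1/2}$ seminorm of $\partial w$ by $C\sigma^{-9/4}\|w\|_{\mathcal X}$. Both $w^\perp$ and $\partial w^\perp$ have zero average over a torus of diameter $O(\eps)$. Hence
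\begin{equation}\label{gain}
|w|_1\le C\|w\|_{\mathcal X},\qquad |w^\perp|_1\le C\eps^{1/2}\|w^\perp\|_{\mathcal X}.
\end{equation}
Thus the KK part of the metric can be small in $C^1$ although its curvature is not small.

\medskip\noindent{\it Energy-momentum tensor}\smallskip

By the reflection symmetry, the averaged metric has the form
\begin{equation}\label{hat}
\hat g=\bar g+w^0=e^{-\phi}g_E+\sum_ae^{2\phi_a}(dy^a)^2,\qquad\phi=\sum_a\phi_a .
\end{equation}
Let $R_E(r)$ be the areal radius of the four-metric $g_E$, and put $\Phi=\sum_ad\phi_a\otimes d\phi_a+\frac12d\phi\otimes d\phi$. The standard reduction formulas are
\begin{equation}\label{red}
R^a_a(\hat g)=-e^\phi\,\Box_E\phi_a\ \ (\text{no sum}),\qquad
G(\hat g)\big|_{\rm ext}=G(g_E)-\Phi+\tfrac12g_E\,\mathrm{tr}_E\Phi .
\end{equation}

We need one parameter $\lambda$ to cancel the volume charge. Choose a smooth function $\kappa\ge0$, $\kappa\not\equiv0$, with compact support in $(r_1,r_2)$, and let $p_1=2e^{-2\mu_0}\kappa'/r$. Replacing $\nu_0$ by $\nu_0+\lambda\kappa$ leaves $\rho_0$ unchanged and turns $p_0$ into $p_0+\lambda p_1$.

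First we define a smeared diagonal tensor $\hat T$. It has no internal stress, and its density and radial pressure are
\begin{equation}\label{That}
\hat\rho=e^\phi\rho_0(R_E),\qquad \hat p=e^\phi(p_0+\lambda p_1)(R_E).
\end{equation}
Its tangential pressure $\hat q$ is fixed algebraically by the radial conservation law in $\hat g$. The other conservation laws hold by symmetry. This prescription is covariant under changes of the radial coordinate, and $\hat T$ is a smooth function of $(r,w^0,\partial_rw^0,\lambda)$. Since $|p_0'|+|p_1|+|p_1'|\le C\rho_0$, we have
\begin{equation}\label{qhat}
(\hat\rho,\hat p,\hat q)=(\rho_0,p_0,q_0)(R_E)+O(|w|_1+|\lambda|)\,\rho_0(R_E).
\end{equation}

To localize this source, take $\chi(y)=\prod_a\chi_0\big(y^a/(\eps l_a)\big)$ on the cell $|y^a|\le\eps l_a/2$. Here $\chi_0\ge0$ is smooth, even, nonincreasing on $[0,\infty)$, supported in $[-\vartheta/2,\vartheta/2]$, and has integral one. Thus $\av{\chi}=1$.

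\begin{lemma}
For $\eps$ and $|w|_1+|\lambda|$ small, there is a tensor $T=T[w,\lambda]$ which is conserved in $g=\bar g+w$, has $T^{\alpha a}=0$, and satisfies
\begin{equation}\label{Test}
T=\chi\hat T+O(|w^\perp|_1)\,\chi\rho_0(R_E),\qquad T^{ab}=O(\eps|w^\perp|_1)\,\chi\rho_0(R_E).
\end{equation}
For fixed $\eps$ it depends continuously, in the supremum norm, on $\lambda$ and on $w\in C^1_{\rm loc}$. If $w\in C^{j+1,1/2}_{\rm loc}$, then $T\in C^{j,1/2}$.
\end{lemma}

\begin{proof}
Write $g=-N^2dt^2+\mathcal R^2d\Omega^2+h_{IK}dx^Idx^K$, where $x^I=(r,y^a)$, and let $J=N\mathcal R^2\sqrt{\det h}$. We take $T$ with density $\rho$, tangential pressure $q$, and a matrix $T^{IK}$ diagonal in these coordinates. Put $\Theta_t=J\rho$, $\Theta_\theta=Jq$ and $\Theta_I=JT^{II}$. The conservation law reduces to
\begin{equation}\label{cons}
\partial_I\Theta_I+F_I=0\ \ (\text{no sum}),\qquad
F_I=\sum_K\Gamma^I_{KK}\Theta_K+\Theta_t\nabla^I\ln N-2\Theta_\theta\nabla^I\ln\mathcal R .
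\end{equation}
We prescribe $\Theta_t=\chi\hat\Theta_t$ and $\Theta_r=\chi\hat\Theta_r$, where hats refer to $(\hat g,\hat T)$. These functions and $\partial_r\Theta_r$ are $O(\chi\rho_0(R_E))$. On the shell $\nabla^r\ln\mathcal R$ is bounded away from zero, so the equation $I=r$ gives $\Theta_\theta$ as an affine function of the $\Theta_a$.

For $I=a$ we impose
\begin{equation}\label{int}
\Theta_a=\int_{y^a}^{\eps l_a/2}F_a\,dy^a .
\end{equation}
Consider this system for continuous functions $\Theta_a$ which are even in every $y^b$ and bounded by a multiple of $\chi\rho_0(R_E)$. Then $F_a$ is odd in $y^a$ and even in the other internal coordinates, so the integral is again even. By monotonicity of $\chi_0$, for $y^a\ge0$ the integral of $\chi$ over this range is at most $\eps l_a\chi(y)/2$. The coefficients in $F_a$ vanish for the metric $\hat g$, so they are $O(|w^\perp|_1)$.

Hence \eqref{int} is an affine equation whose linear part and free term have norm $O(\eps|w^\perp|_1)$, relative to the weight $\chi\rho_0(R_E)$. The Neumann series solves it and gives the second estimate in \eqref{Test}. Comparison of the equation $I=r$ with its hatted version gives the first.

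The linear part is also a contraction in the unweighted supremum norm on the cell, which gives the continuity. Finally, extend the functions by zero outside the cell. The integral in \eqref{int} can then be taken to infinity and commutes with translations. Difference quotients show that the $\Theta_a$ are as regular as the coefficients, and these involve only $g$ and $\partial g$.
\end{proof}

\medskip\noindent{\it Linearized equations}\smallskip

Following DeTurck \cite{DeTurck}, put $V^i=g^{kl}(\Gamma^i_{kl}-\bar\Gamma^i_{kl})$ and $\mathcal E(g)=\Ric(g)-\frac12\mathcal L_Vg$. We first solve
\begin{equation}\label{DT}
\mathcal E(g)=S(g,T[w,\lambda])
\end{equation}
and then show that $V=0$. One has
\begin{equation}\label{exp}
\begin{gathered}
\mathcal E(\bar g+w)=\Ric(\bar g)+Lw+\mathcal N(w),\\
\mathcal N(w)=-\tfrac12(g^{kl}-\bar g^{kl})\partial_k\partial_lw+B(x,w,\partial w).
\end{gathered}
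\end{equation}
Here $2L$ is the Lichnerowicz operator of $\bar g$, which is elliptic on static tensors. The coefficients of its first-order and zeroth-order terms are $O(\sigma^{-2})$ and $O(\sigma^{-3})$. The function $B$ is smooth and vanishes to second order in $(w/\sigma,\partial w)$, uniformly in $x$.

For the zero mode we use the expression $\mathcal E(\hat g)-S(\hat g,\hat T)$, which vanishes at $w^0=0$, $\lambda=0$. We denote its linearization by $L_0w^0-\lambda f_*$. Thus $L_0=L-\mathcal K$, where $\mathcal K$ is a first-order operator. The coefficients of $\mathcal K$ and the tensor $f_*$ are smooth and supported in the shell. The charges are
\[
Q_a(w^0)=\tfrac12\lim_{r\to\infty}r^2\partial_rw^0_{aa},\qquad Q=\sum_aQ_a .
\]

\begin{lemma}
(i) For small $\eps$, $L$ is an isomorphism between the KK parts of $\mathcal X$ and $\mathcal Y$, with inverse bounded uniformly in $\eps$.

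(ii) $L_0$ is an isomorphism between the zero-mode parts of $\mathcal X$ and $\mathcal Y$.

(iii) For zero modes $f\in\mathcal Y'$ the charges of $L_0^{-1}f$ exist, and $|Q_a(L_0^{-1}f)|\le C\|f\|_{\mathcal Y'}$. Moreover, $Q(L_0^{-1}f_*)\ne0$.
\end{lemma}

\begin{proof}
(i) Let $L_s=sL-\frac12(1-s)\triangle_D$ for $0\le s\le1$, where $\triangle_D$ is the flat Laplacian. The interior estimates give $\|w\|_{\mathcal X}\le C(\|L_sw\|_{\mathcal Y}+\|w\|_{3/4})$. If $\av{w}=0$, the Poincar\'e inequality on the torus bounds the last term by $C\eps\|w\|_{\mathcal X}$, so it can be absorbed. For $s=0$ the range is dense, because a compactly supported source with finitely many Fourier modes has an exponentially decaying Yukawa solution. The method of continuity proves (i).

(ii) The Laplacian of a smooth asymptotically flat metric on $\mathbb R^3$ is an isomorphism from the weighted Sobolev space $W^{2,p}_{-\delta}$ to $L^p_{-\delta-2}$ for $0<\delta<1$ and $1<p<\infty$ \cite{Bartnik}. Up to the factor $-1/2$, $L_0$ is this Laplacian for the spatial part of $g_0$, acting on components, plus lower-order terms. These terms are compact by their decay. So $L_0$ has index zero, and it remains to prove injectivity.

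We start with an auxiliary fact. Let $\xi=v\,e$ be a smooth radial vector field, where $e$ is the unit radial vector of $\bar g$. Let a dot denote the derivative along $e$, and let $j=e^{\nu_0}r^2$. Since the seed is traceless, $\Ric(e,e)=p_0=2\dot\nu_0\dot r/r+(\dot r^2-1)/r^2$. The equation $(\Box_0+\Ric)\xi=0$ therefore reads
\begin{equation}\label{U}
\frac1j\,(j\dot v)^{\textstyle\cdot}=\mathcal Uv,\qquad
\mathcal U=\dot\nu_0^2+\frac{2\dot r^2}{r^2}-p_0=\Big(\dot\nu_0-\frac{\dot r}{r}\Big)^2+\frac1{r^2}>0 .
\end{equation}
Infinity is a regular singular point, with exponents $1$ and $-2$. Thus $v=o(r)$ implies $v\to0$. As $v(0)=0$, the maximum principle gives
\begin{equation}\label{nov}
(\Box_0+\Ric)\xi=0,\quad \xi=o(r)\quad\Longrightarrow\quad\xi=0 .
\end{equation}

Now let $w\in\mathcal X$ be a zero mode with $L_0w=\lambda f_*$. It is smooth by elliptic regularity. Since $\hat T$ is conserved in $\hat g$, the linearized Bianchi identity gives $(\Box_0+\Ric)\delta V=0$. By \eqref{nov}, $\delta V=0$. So $w$ solves the linearized equation $\Ric(\hat g)=S(\hat g,\hat T)$, which is covariant.

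Take $\xi=\delta R_E\,\partial_r$. This field is smooth and $O(r^{1/4})$. The tensor $w'=w-\mathcal L_\xi\bar g$ solves the same covariant equation and has $\delta R_E=0$. Write $g_E=-e^{2\nu}dt^2+e^{2\mu}dr^2+r^2d\Omega^2$. By \eqref{red} and \eqref{That}, the $tt$ and $rr$ equations are, to first order,
\[
\big(r(1-e^{-2\mu})\big)'=r^2\rho_0,\qquad
\frac{2e^{-2\mu}\nu'}{r}-\frac{1-e^{-2\mu}}{r^2}=p_0+\lambda p_1 .
\]
Regularity at the centre and decay at infinity give $\delta\mu=0$ and $\delta\nu=\lambda\kappa$. Let $\lambda\mathsf R_1$ be the resulting first variation of the scalar curvature of $g_E$. The trace of the external equations gives $\delta\hat T^l_l=-\lambda\mathsf R_1$, and the internal equations become
\begin{equation}\label{phi}
\Box_0\,\delta\phi_a=-\frac{\lambda\mathsf R_1}{D-1}.
\end{equation}
If $\lambda=0$, then $\delta\phi_a=0$ by the maximum principle. Hence $w'=0$ and $w=\mathcal L_\xi\bar g$. For such $w$ one has $\delta V=(\Box_0+\Ric)\xi$, so \eqref{nov} gives $\xi=0$. This proves (ii).

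(iii) For a zero mode, $(Lw)_{aa}=-\frac12\Box_0w_{aa}$. If $L_0w=f$, the divergence theorem yields $4\pi Q_a=-\int(f+\mathcal Kw)_{aa}\dv_0$, which proves the bound. For $f=f_*$ we use \eqref{phi} with $\lambda=1$. The first variation of the Einstein-Hilbert action at a metric of zero scalar curvature gives
\[
\int\mathsf R_1\dv_0=-\int G^{tt}\,\delta g_{tt}\dv_0=2\int\rho_0\kappa\dv_0>0 .
\]
Therefore every $Q_a(L_0^{-1}f_*)$ is negative.
\end{proof}

\medskip\noindent{\it Nonlinear equations}\smallskip

Eq.~\eqref{DT}, together with the condition of zero volume charge, is equivalent to
\begin{equation}\label{sys}
Lw^\perp=f^\perp,\qquad L_0w^0-\lambda f_*=f^0,\qquad Q(w^0)=0,
\end{equation}
where
\[
f^\perp=\big(S(g,T)-\mathcal N(w)\big)^\perp,\qquad f^0=L_0w^0-\lambda f_*-\av{\mathcal E(g)-S(g,T)} .
\]
For small $|w|_1+|\lambda|$ we claim that
\begin{equation}\label{fest}
\begin{gathered}
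\|f^\perp\|_{\mathcal Y}\le C(1+|w|_1\|w\|_{\mathcal X}),\\
\|f^0\|_{\mathcal Y'}\le C(\|w^0\|_{\mathcal X}+|\lambda|)^2+C|w^\perp|_1(1+\|w\|_{\mathcal X}).
\end{gathered}
\end{equation}
The first bound holds because $T$ is bounded and supported in $r\le2r_2$, while $\|\mathcal N(w)\|_{\mathcal Y'}\le C|w|_1\|w\|_{\mathcal X}$.

For the second bound, we replace $(g,T)$ by $(\hat g,\hat T)$ in $f^0$. The result is the Taylor remainder of $\mathcal E(\hat g)-S(\hat g,\hat T)$, which gives the quadratic term. The replacement makes two errors. By \eqref{Test} and $\av{\chi}=1$, the error $\av{S(g,T)}-S(\hat g,\hat T)$ is $O(|w^\perp|_1)$ and has bounded support. The other error is $\av{\mathcal N(w)}-\mathcal N(w^0)$. In \eqref{exp}, replacing $g^{kl}$ by $\hat g^{kl}$ and $B(x,w,\partial w)$ by $B(x,w^0,\partial w^0)$ costs $C|w^\perp|_1\|w\|_{\mathcal X}$ in $\mathcal Y'$. What then remains is $\mathcal N(w^0)-\frac12(\hat g^{kl}-\bar g^{kl})\partial_k\partial_lw^\perp$, and the last term averages to zero. This proves \eqref{fest}.

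Consider the convex set
\[
\mathcal C=\{(w,\lambda):\ \|w^0\|_{\mathcal X}+|\lambda|\le A_0\eps^{1/2},\quad\|w^\perp\|_{\mathcal X}\le A_1\}.
\]
For $(w,\lambda)\in\mathcal C$, evaluate $f^\perp$ and $f^0$, and solve the linear system \eqref{sys} for a new pair $(\tilde w,\tilde\lambda)$. By Lemma 3 the solution is unique, with $\tilde\lambda=-Q(L_0^{-1}f^0)/Q(L_0^{-1}f_*)$. For small $\eps$, Eqs.~\eqref{gain} and \eqref{fest} give
\begin{align*}
\|\tilde w^\perp\|_{\mathcal X}&\le C_1\big[1+(A_0+A_1)(1+A_1)\eps^{1/2}\big],\\
\|\tilde w^0\|_{\mathcal X}+|\tilde\lambda|&\le C_1\big[A_0^2\eps+A_1(2+A_1)\eps^{1/2}\big],
\end{align*}
where $C_1$ does not depend on $A_0$ or $A_1$. Choose $A_1=2C_1$, then $A_0=2C_1A_1(2+A_1)$, and then $\eps$ small. The map sends $\mathcal C$ into itself.

The set $\mathcal C$ is compact in $C^1_{\rm loc}\times\mathbb R$, by Morrey's inequality and weak lower semicontinuity of the norms. Along a convergent sequence in $\mathcal C$, the second derivatives converge weakly, and they enter $f^\perp$ and $f^0$ linearly. So these sources converge weakly in $\mathcal Y$ and $\mathcal Y'$. The images then converge weakly in $\mathcal X\times\mathbb R$, hence in $C^1_{\rm loc}\times\mathbb R$. The Schauder-Tychonoff theorem gives a fixed point. It solves \eqref{DT} and satisfies
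\begin{equation}\label{size}
|w|_1+|\lambda|=O(\eps^{1/2}),\qquad Q_a=O(\eps^{1/2}),\qquad Q=0 .
\end{equation}
Lemma 2 and the Schauder estimates, applied alternately, show that $g$ and $T$ are smooth. Eqs.~\eqref{seed}, \eqref{qhat}, \eqref{Test} and \eqref{size} give properties (a) and (b).

\medskip\noindent{\it Vanishing of the gauge term}\smallskip

Since $T$ is conserved, the Bianchi identity gives $\dvg(\mathcal L_Vg-g\,\dvg V)=0$. Both $V/\sigma$ and $\partial V$ are square integrable, because $w\in\mathcal X$. We may therefore multiply by $V$ and integrate by parts:
\[
I_g(V)\equiv\int\Big(\tfrac12|\mathcal L_Vg|^2-(\dvg V)^2\Big)\dv=0 .
\]
By symmetry, $V=v(r,y)\,e+V^a(r,y)\,\partial_a$. For the metric $\bar g$, commuting derivatives and using the function $\mathcal U\ge r^{-2}$ of \eqref{U}, we get
\begin{align*}
I_{\bar g}(V)&=\int\big(|\nabla V|^2-\Ric(V,V)\big)\dv_0\\
&=\int\Big(\dot v^2+\mathcal Uv^2+|\partial_yv|^2+\sum_a|\nabla V^a|^2\Big)\dv_0\\
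&\ge C^{-1}\int\big(|\partial V|^2+\sigma^{-2}|V|^2\big)\dv_0 .
\end{align*}
The last step uses Hardy's inequality in $\mathbb R^3$. The form $I_g$ involves only $g$ and $\partial g$. So $|I_g(V)-I_{\bar g}(V)|$ is at most $C|w|_1$ times the last integral. For small $\eps$ this forces $V=0$, and $g$ solves the Einstein equation \eqref{E}. Since $\bar\Gamma^a_{kl}=0$, the condition $V^a=0$ also shows that $\Box_gy^a=0$.

\section{Gravitational tests}

\noindent{\it PPN parameters}\smallskip

For $r>2r_2$ the metric solves the quasilinear elliptic system $\mathcal E(g)=0$. Rescaled interior estimates on the periodic lift give $\partial^jw=O(r^{-3/4-j})$ for all $j$, including derivatives in $y$. A function with zero average on the torus is bounded by $(C\eps)^j$ times the supremum of its $y$-derivatives of order $j$. Hence $w^\perp=O(r^{-\infty})$, and so $\Ric(\hat g)=O(r^{-\infty})$.

Take $R=R_E$ as the radial coordinate and write $g_E=-e^{2\nu}dt^2+e^{2\mu}dR^2+R^2d\Omega^2$. The functions $\nu$, $\mu$ and $\phi_a$ tend to zero. By \eqref{red}, $\Box_E\phi_a=0$ and $\Ric(g_E)=\Phi$ up to $O(R^{-\infty})$. To the same accuracy,
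\begin{equation}\label{ode}
R^2e^{\nu-\mu}\phi_a'=Q_a,\qquad R^2e^{\nu-\mu}\nu'=M,\qquad
\nu'+\mu'=\frac R2\Big(\sum_a\phi_a'^2+\frac12\phi'^2\Big),
\end{equation}
where $M$ is a constant. Since $Q=0$, we have $\phi=O(R^{-\infty})$. The external part of $g$ therefore coincides with $g_E$ to all orders.

The last equation in \eqref{ode} gives $\nu+\mu=O(R^{-2})$. The second then gives $(e^{2\nu})'=2MR^{-2}+O(R^{-4})$. This proves \eqref{far}. In the areal coordinate the PPN parameters are defined by \cite{Will}
\[
-g_{tt}=1-\frac{2M}{R}+2(\beta-\gamma)\frac{M^2}{R^2}+\dots,\qquad g_{RR}=1+\frac{2\gamma M}{R}+\dots,
\]
so $\beta=\gamma=1$.

The $tt$ component of \eqref{E} integrates to the Komar formula
\begin{equation}\label{Komar}
4\pi(D-1)M=\int\big[(D-2)\rho+P\big]\dv .
\end{equation}
Comparing it with the same formula for $\bar g$, and using \eqref{Test}, we obtain $M=M_0+O(\eps^{1/2})$. This proves (c).

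If the periods are equal, permutation symmetry makes all $Q_a$ equal, so they all vanish. Then $\phi_a$, $\nu+\mu$ and $e^{2\nu}-1+2M/R$ are all $O(R^{-\infty})$. This proves (d) and completes the proof of Theorem 1. \qed

\smallskip
The deflection of light, the time delay and the perihelion shift thus take their General Relativity values at the first post-Newtonian order. For equal periods they do so at every order. The far field \eqref{far} is the one which Refs.~\cite{EZ5,CEZ} attribute to a smeared source with $\sum_a\omega_a=-(D-3)/2$. Here the matter has $\omega_a=O(\eps^{3/2})$. The tension measured at infinity \cite{TF} is carried by the gravitational field.

\medskip\noindent{\it Pressure required for localization}\smallskip

Our solutions have $P\approx\rho$. We now show that so large a pressure cannot be avoided. Consider any smooth static solution of \eqref{E} on $\mathbb R\times\mathbb R^3\times T^n$ with compactly supported $T_{ik}$. No spatial symmetry is assumed. We work in a gauge where $\Box_gy^a=0$ and
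\begin{equation}\label{asym}
g_{tt}=-1+\frac{2M}{r},\quad g_{\alpha\beta}=\Big(1+\frac{2\gamma M}{r}\Big)\delta_{\alpha\beta},\quad g_{ab}=\delta_{ab}+\frac{C_{ab}}{r},\quad g_{\alpha a}=0 ,
\end{equation}
with $M>0$ and constant $C_{ab}$. These relations hold up to remainders whose derivatives of order $j\le2$ are $O(r^{-1-\delta-j})$, for some $\delta>0$.

We call the body \emph{localized} if every $y^a$ has a continuous real-valued branch near the support of $T_{ik}$. This is the case whenever the support lies in a topological ball. For such branches put
\[
|y|^2=\sum_a(y^a)^2,\qquad W=\sum_ag^{aa},\qquad\ell^2=|y|^2/W,\qquad|T|^2=T_{ik}T^{ik}.
\]
Thus $\ell$ measures the proper size of the body in the internal space.

\begin{theorem}
Every localized static body satisfies
\begin{equation}\label{ineq}
1-\gamma\ \ge\ \frac{\displaystyle\int\Big[\rho-P-\tfrac14(D-1)\,\ell^2|T|^2\Big]W\dv}{\displaystyle\int\big[(D-2)\rho+P\big]\dv}\,.
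\end{equation}
In particular, if the dominant energy condition holds and
\begin{equation}\label{thr}
P<\rho\,\Big[1-\tfrac14(D^2-1)\,\rho\,\ell^2\Big]\qquad\text{wherever }\rho>0,
\end{equation}
then $\gamma<1$.
\end{theorem}

\begin{proof}
We combine the Bochner identity for harmonic forms, used for the mass of such geometries by Minerbe \cite{Minerbe}, with a virial identity of von Laue's type \cite{Laue}.

At order $r^{-3}$, the expansion \eqref{asym} gives
\[
R_{\alpha\beta}=-\tfrac12\Big(2\gamma M-2M+\sum_aC_{aa}\Big)\,\partial_\alpha\partial_\beta\frac1r .
\]
The vacuum equations therefore imply $\sum_aC_{aa}=2M(1-\gamma)$.

Let $u=y^a$, so that $|\nabla u|^2=g^{aa}=1-C_{aa}/r+\dots$. Integrating the identity $\frac12\Box_g|\nabla u|^2=|\nabla\nabla u|^2+\Ric(\nabla u,\nabla u)$ and using \eqref{E}, we find
\[
2\pi C_{aa}=\int\Big(|\nabla\nabla u|^2+T(\nabla u,\nabla u)+\frac{\rho-P}{D-1}\,g^{aa}\Big)\dv .
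\]
Because the body is localized, $u\,T^{ik}\nabla_ku$ is a smooth vector field with compact support. Its divergence integrates to zero, so
\[
\int T(\nabla u,\nabla u)\dv=-\int u\,T^{ik}\nabla_i\nabla_ku\dv .
\]
Neither $\nabla\nabla u$ nor $T$ has mixed time-space components, and the metric norm is positive on such tensors. Hence
\[
|\nabla\nabla u|^2-u\,T^{ik}\nabla_i\nabla_ku\ge-\tfrac14u^2|T|^2 .
\]
Summing over $a$ and dividing by \eqref{Komar} gives \eqref{ineq}. The dominant energy condition implies $|T|^2\le(D+1)\rho^2$, which gives the last statement.
\end{proof}

For weakly gravitating dust we have $P\approx0$, $W\approx D-3$ and $\rho\ell^2\ll1$. Then \eqref{ineq} reduces to $\gamma\le1/(D-2)$, which is the value found in \cite{EZ3}. So the inequality is saturated in the weak-field limit.

It is also saturated at the opposite end. The solutions of Theorem 1 satisfy the hypotheses of Theorem 2, with $\rho\ell^2=O(\eps^2)$, $P/\rho=1+O(\eps^{1/2})$ and $\gamma=1$. Thus, for every $\eta>0$, the following two statements hold for localized bodies obeying the dominant energy condition:
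\begin{itemize}
\item if $P\le(1-\eta)\rho$ and $\rho\ell^2<4\eta/(D^2-1)$ everywhere, then $\gamma<1$;
\item there are bodies with $P\le(1+\eta)\rho$, arbitrarily small $\rho\ell^2$, and $\gamma=1$.
\end{itemize}
The threshold $P=\rho$ is therefore sharp.

\medskip\noindent{\it Many-body Lagrange function}\smallskip

Toroidal compactification gives a tensor-multi-scalar theory. In its point-particle description, the first post-Newtonian Lagrange function of compact bodies reduces to that of General Relativity when all their scalar charges vanish \cite{DEF}. For equal periods our bodies have $Q_a=0$. Within that description they have the Lagrange function and the periastron advance which Ref.~\cite{CEZ} obtains for smeared black branes. This remark presupposes a dynamical model of the matter with an adiabatic response, and it is not part of the theorems above.

\section{Summary}

We have constructed exact, smooth, static bodies in Kaluza-Klein models on a rectangular torus of any dimension. Their matter obeys the dominant energy condition and is confined to an arbitrarily small box in the internal space. The density and the metric therefore contain KK modes. The internal equation of state is arbitrarily close to that of dust. Nevertheless $\beta=\gamma=1$ exactly, and for equal periods the far field agrees with General Relativity to all orders in $1/r$. Tension of the matter and smearing, found necessary in \cite{CEZ} for weakly gravitating pressureless sources, are not necessary in the full theory.

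We have also proved an exact inequality for the parameter $\gamma$ of any localized static body. For $\rho\ell^2\ll1$ it excludes $\gamma=1$ up to the threshold $P=\rho$, and our solutions attain this threshold.

These results do not provide a model of the Sun. The explicit examples are ultracompact, with radius close to $9M/4$, and Theorem 2 rules out $\gamma=1$ for localized bodies with small pressure and small $\rho\ell^2$. As in \cite{CEZ}, the matter is described only by its energy-momentum tensor. We have not derived it from a field theory and make no claim about stability. These questions, and the extension to curved Ricci-flat internal spaces, remain open.

\begin{thebibliography}{99}
\bibitem{EZ6} M. Eingorn, A. Zhuk, Phys. Lett. B 713 (2012) 154; arXiv:1201.1756.
\bibitem{EZ3} M. Eingorn, A. Zhuk, Class. Quant. Grav. 27 (2010) 205014; arXiv:1003.5690.
\bibitem{Bertotti} B. Bertotti, L. Iess, P. Tortora, Nature 425 (2003) 374.
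\bibitem{CD} A. Chodos, S. Detweiler, Gen. Rel. Grav. 14 (1982) 879.
\bibitem{EZ5} M. Eingorn, O. de Medeiros, L. Crispino, A. Zhuk, Phys. Rev. D 84 (2011) 024031; arXiv:1101.3910.
\bibitem{CEZ} A. Chopovsky, M. Eingorn, A. Zhuk, arXiv:1301.5218; Eur. Phys. J. C 74 (2014) 2700, arXiv:1302.0501.
\bibitem{CEZ2} A. Chopovsky, M. Eingorn, A. Zhuk, Adv. High Energy Phys. 2013 (2013) 106135, arXiv:1311.0220; arXiv:1402.1340.
\bibitem{HB} M.W. Horbatsch, C.P. Burgess, Semi-analytic stellar structure in scalar-tensor gravity, arXiv:1006.4411.
\bibitem{Wheeler} J.A. Wheeler, Phys. Rev. 97 (1955) 511.
\bibitem{AFT} H. Andr\'easson, D. Fajman, M. Thaller, Models for self-gravitating photon shells and geons, arXiv:1511.01290.
\bibitem{GT} D. Gilbarg, N.S. Trudinger, Elliptic Partial Differential Equations of Second Order, Springer, Berlin, 2001.
\bibitem{DeTurck} D. DeTurck, Invent. Math. 65 (1981) 179.
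\bibitem{Bartnik} R. Bartnik, Commun. Pure Appl. Math. 39 (1986) 661.
\bibitem{Will} C.M. Will, Theory and Experiment in Gravitational Physics, Cambridge University Press, Cambridge, 1993.
\bibitem{TF} J. Traschen, D. Fox, Class. Quant. Grav. 21 (2004) 289; arXiv:gr-qc/0103106.
\bibitem{Minerbe} V. Minerbe, A mass for ALF manifolds, arXiv:0803.2873.
\bibitem{Laue} M. von Laue, Ann. Phys. (Leipzig) 35 (1911) 524.
\bibitem{DEF} T. Damour, G. Esposito-Far\`ese, Class. Quant. Grav. 9 (1992) 2093.
\end{thebibliography}

\end{document}
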